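\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathscr{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\deff}{\delta_{\textup{eff}}}

\title{An exact criterion for percolation in one-dimensional inhomogeneous long-range models}
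\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when the weight-dependent random connection model on the real line has a supercritical phase. From the kernel and the profile we compute a number $\kappa\in[0,\infty]$. It is the logarithmic growth rate of the cost of removing the edges that pass over a point, when one may pay either for edges or for their endpoints. If $\kappa>0$, the percolation threshold is finite. The converse holds for every profile, provided that the reach of a vertex grows at most like a power less than one of its weight. All standard kernels have this property, and it cannot be relaxed to linear growth. The criterion decides the regime $\deff=2$ left open by Gracar, L\"uchtrath and M\"onch; for instance, the soft Boolean model has a supercritical phase on its critical line. The main step is a coupling that removes the correlations created by the weights and loses only a constant factor.

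\medskip\noindent
\textbf{AMS-MSC 2020:} 60K35 (Primary), 05C80 (Secondary)
\end{abstract}

\section{Introduction and overview of the results}

\subsection*{Background and motivation}

A graph on the line falls apart at every point that no edge passes over. An infinite cluster therefore needs long edges at all scales, and the basic question is how many. Suppose that bonds on $\Z$ are open independently with probability $1-\exp(-\beta|x-y|^{-\delta})$. Then there is no infinite cluster if $\delta>2$ \cite{Sch}, and there is one for large $\beta$ if $\delta\le2$ \cite{NS}. At $\delta=2$ the phase transition is discontinuous \cite{AN}. Short proofs for $\delta=2$ are given in \cite{DGT}.

In spatial network models the vertices carry random weights, and most long edges are attached to a few heavy vertices. Counting edges is then misleading, because one missing vertex accounts for many missing edges. A general framework for such graphs is the \emph{weight-dependent random connection model} \cite{GHMM}. Gracar, L\"uchtrath and M\"onch \cite{GLM} attached to it an effective decay exponent $\deff$. They proved that in one dimension the percolation threshold $\beta_c$ is finite if $\deff<2$ and infinite if $\deff>2$.

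They also observed that no exponent can decide the case $\deff=2$. This case contains the age-dependent random connection model for a whole range of parameters, as well as the critical soft Boolean model. For the first of these, $\beta_c<\infty$ was recently proved by Gracar and Lees \cite{GL}, after earlier work on hyperbolic random graphs \cite{BFM}. Their Peierls argument uses that vertices of similar weight connect to each other at their natural scale. This fails in the critical soft Boolean model. There a long edge typically ends at an ordinary vertex, and it is useful only if that vertex has been attached to the cluster at all smaller scales.

We replace the exponent by a necessary and sufficient condition. It applies to every profile and to all kernels of the models listed in \cite{GLM}. It does not require the connection probabilities to behave alike at different scales.

\subsection{Discussion of results}

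A \emph{kernel} is a symmetric function $g\colon(0,1)^2\to(0,\infty)$ that is non-decreasing in each argument and has $1/g$ integrable. A \emph{profile} is a non-increasing integrable function $\rho\colon(0,\infty)\to[0,1]$ that is not identically zero. The vertices of $\G_\beta$ are the points of a unit intensity Poisson process on $\R\times(0,1)$. The second coordinate is called the \emph{mark} and plays the role of an inverse weight. Given the vertices, $(x,s)$ and $(y,t)$ are joined independently with probability $\rho(g(s,t)|x-y|/\beta)$. We write $\beta_c$ for the infimum of those $\beta$ for which $\G_\beta$ has an infinite cluster.

\subsubsection*{The criterion.}
Put $\varphi(s,t,r)=\rho(g(s,t)r)$ and define
\begin{equation}\label{eq:tau}
\tau(x)=\min_{0\le u\le1}\Big\{u+\int_x^\infty\!\!\int_u^1\!\!\int_u^1\varphi(s,t,r)\d s\d t\d r\Big\},
\qquad
\kappa=\liminf_{n\to\infty}\frac1{\log n}\int_0^n\tau(x)\d x .
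\end{equation}
The minimum exists because $\varphi$ is integrable. The function $\tau$ is non-increasing and bounded by one. One half of our theorem needs the following bound on the reach of heavy vertices: there are $\zeta\in[0,1)$ and $C\ge1$ such that
\begin{equation}\label{H}
g(s,t)\le C\,(s/s')^{\zeta}\,g(s',t)\qquad\text{for all }0<s'\le s\le t<1.\tag{H}
\end{equation}

\begin{theorem}[Exact criterion for a supercritical phase]\label{thm:main}
Let $g$ be a kernel and $\rho$ a profile.
\begin{enumerate}[(a)]
\item If $\kappa>0$, then $\beta_c<\infty$.
\item If \eqref{H} holds and $32(\beta+\beta^2)\kappa<1$, then almost surely all clusters of $\G_\beta$ are finite.
\end{enumerate}
In particular, under \eqref{H},
\[
\beta_c<\infty\quad\Longleftrightarrow\quad\kappa>0,
\]
and $0<\kappa<\infty$ implies $0<\beta_c<\infty$.
\end{theorem}

Here is the intuition behind \eqref{eq:tau}. To destroy all edges longer than $x$, one can delete the vertices with mark below $u$ and then delete the remaining long edges one by one. The cheapest such plan costs $\tau(x)$ per unit length. Clearing a given point of all edges up to length $n$ then costs about $\int_0^n\tau$. There are $n$ points to choose from, so this cost competes with an entropy of $\log n$. The substance of part (a) is that at high density no other obstruction matters.

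\begin{remark}\label{rem:main}\
\begin{enumerate}[(i)]
\item Condition \eqref{H} holds with $\zeta=\gamma$ for the interpolation kernel
\[
g_{\gamma,\alpha}(s,t)=(s\wedge t)^\gamma(s\vee t)^\alpha,\qquad 0\le\gamma<1,\quad 0\le\alpha<2-\gamma,
\]
of \cite{GLM}, and for the sum kernel $(s^{-\gamma}+t^{-\gamma})^{-1}$. Theorem~\ref{thm:main} thus covers the hard and soft Boolean models, scale-free percolation in the continuum and the age-dependent random connection model, each with an arbitrary profile. Part (b) is false for $\zeta=1$, see Example~\ref{ex:H}.
\item For $g\equiv1$ the criterion reads $\liminf_n(\log n)^{-1}\int_0^\infty(r\wedge n)\rho(r)\d r>0$.
\item By monotonicity, for every $u\in(0,1)$,
\begin{equation}\label{eq:taulow}
\tau(x)\ge\min\Big\{u,\ x\int_u^1\!\!\int_u^1\varphi(s,t,2x)\d s\d t\Big\}.
\end{equation}
Taking $u=(2x)^{\mu-1}$ with $\mu>0$ small shows that the hypothesis of \cite[Theorem~1.1(a)]{GLM} gives $\kappa=\infty$. Taking $u=x^{-1-\mu}$ in \eqref{eq:tau} shows that the hypothesis of \cite[Theorem~1.1(b)]{GLM} makes $\tau$ integrable.
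\item We treat Poisson vertex sets only. The results of \cite{GLM} also cover renewal processes.
\end{enumerate}
\end{remark}

Without \eqref{H}, the number $\kappa$ still decides whether percolation is possible without the help of unbounded degrees. A \emph{connection function} is a measurable $\varphi'\colon(0,1)^2\times(0,\infty)\to[0,1]$ that is symmetric in the marks. It has \emph{bounded degree} if $\sup_s\int_0^\infty\int_0^1\varphi'(s,t,r)\d t\d r<\infty$.

\begin{theorem}\label{thm:bounded}
For every kernel and every profile, $\kappa>0$ if and only if there is a connection function $\varphi'\le\varphi$ of bounded degree whose random connection model has an infinite cluster at some intensity.
\end{theorem}

\subsubsection*{The case $\boldsymbol{\deff=2}$.}
The exponent $\deff$ is the polynomial decay rate in $n$ of $\int_{1/n}^1\int_{1/n}^1\varphi(s,t,n)\d s\d t$. Taking $x=n/2$ and $u=a/n$ in \eqref{eq:taulow} gives the endpoint version of the existence theorem in \cite{GLM}.

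\begin{corollary}\label{cor:endpoint}
We have $\beta_c<\infty$ whenever, for some $a>0$,
\[
\liminf_{n\to\infty}\ n^2\int_{a/n}^1\int_{a/n}^1\rho\big(g(s,t)n\big)\d s\d t>0 .
\]
\end{corollary}

It is conjectured in \cite{GLM} that $\beta_c=0$ is impossible when $\deff=2$. This fails as stated, see Example~\ref{ex:robust}. Theorem~\ref{thm:main}(b) provides a correct version: under \eqref{H}, $\beta_c=0$ is impossible when $\kappa<\infty$.

\subsubsection*{Concrete models.}
For the interpolation kernel, the question of finiteness of $\beta_c$ now has an answer for all parameters.

\begin{corollary}\label{cor:interpol}
Let $g=g_{\gamma,\alpha}$ and let $\rho(r)$ lie between two positive multiples of $1\wedge r^{-\delta}$, where $\delta>1$. Then $\beta_c=\infty$ if and only if
\[
\delta>2,\qquad\gamma<1-1/\delta\qquad\text{and}\qquad\alpha<1-\gamma .
\]
\end{corollary}

\begin{proof}
If all three inequalities hold, then $\beta_c=\infty$ by \cite[Theorem~1.4]{GLM}. Otherwise we apply Corollary~\ref{cor:endpoint} with $a=1$. If $\delta\le2$, use $g\le1$. If $\alpha\ge1-\gamma$, use $g(s,t)\le s\vee t$ and integrate over $s,t\in[1/n,2/n]$. If $\gamma\ge1-1/\delta$, then $g(s,t)n\le2n^{1/\delta}$ for $s\in[1/n,2/n]$ and $t\in[1/2,1)$. The integrand is then at least of order $1/n$ on a set of area $1/(2n)$.
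\end{proof}

The new case is the segment $\gamma=1-1/\delta$, $\alpha<1-\gamma$ with $\delta>2$. Its endpoint $\alpha=0$ is the critical soft Boolean model. The line $\alpha=1-\gamma$ recovers the finiteness result of \cite{GL}.

\begin{example}[Arbitrarily small corrections matter]
Let $\rho(r)=1\wedge r^{-\delta}$ with $\delta>2$. Consider a kernel $g(s,t)=(s\wedge t)^{1-1/\delta}h(s\wedge t)$ with $h$ non-increasing, so that \eqref{H} holds. If $h$ is bounded, then $\beta_c<\infty$ by Corollary~\ref{cor:interpol} and scaling. If $h(0+)=\infty$, take $u=\varepsilon/x$ in \eqref{eq:tau} to get
\[
\tau(x)\le\frac\varepsilon x+2x^{1-\delta}\int_{\varepsilon/x}^1s^{1-\delta}h(s)^{-\delta}\d s=\frac{\varepsilon+o(1)}x .
\]
Hence $\kappa=0$ and $\beta_c=\infty$, however slowly $h$ diverges.
\end{example}

In the next two examples, $\ell(s)=2+\log(1/s)$. Both use the following observation. Suppose that $B_1,B_2,\dots$ are disjoint sets of marks of positive measure. Suppose also that a vertex with mark in $B_k$ has on average at least $m_k$ neighbours with mark in $B_{k+1}$, where $\sum_ke^{-m_k}<\infty$. These numbers of neighbours are Poisson, so an infinite path can be built step by step with positive probability.

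\begin{example}[A robust model with $\deff=2$]\label{ex:robust}
Let $g(s,t)=(s\vee t)/\ell(s\vee t)$ and $\rho(r)=1\wedge r^{-\delta}$ with $\delta>2$. The integral defining $\deff$ is of order $(\log n/n)^2$, so $\deff=2$. For $B_k=(2^{-k-1},2^{-k}]$ we may take $m_k=\beta k/4$. Hence $\beta_c=0$.
\end{example}

\begin{example}[The bound $\zeta<1$ is needed]\label{ex:H}
Let $\rho=\1_{(0,1]}$ and $g(s,t)=s\,\ell(s)^2\ell(t)^{-3/2}$ for $s\le t$. This is a kernel, and it satisfies the inequality in \eqref{H} with $\zeta=1$. Choosing $u$ with $g(u,u)x=1$ gives $\tau(x)\le x^{-1}(\log x)^{-1/2}$ for large $x$, so $\kappa=0$. For $B_k=\{s\colon2^k\le\ell(s)<2^{k+1}\}$ we may take $m_k=\beta2^{k/2-1}$. Hence $\beta_c=0$.
\end{example}

\subsubsection*{Method and related work.}
The proof of Theorem~\ref{thm:main}(a) has three steps.

First, we thin the connection function to a fractional matching that retains a density of order $\tau(x)$ of edges longer than $x$, for all $x$ at once. This is the usual duality between greedy matchings and vertex covers.

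Second, we show that a cluster of the thinned model contains a cluster of \emph{independent} bond percolation with comparable edge densities. This coupling, Lemma~\ref{lem:coupling}, is the main new ingredient. Exploration couplings of site and bond percolation go back at least to \cite{GS}. The difficulty here is that the long edges at a given scale may all depend on a bounded number of vertices. In \cite{GLM} this dependence is handled by discarding the heaviest vertices, which costs a small power of the scale. That loss cannot be afforded when $\deff=2$.

Third, we show that the independent model percolates. Its weights need not be monotone or regular, so \cite{NS,DGT} do not apply. Hartarsky, Severo and Teixeira \cite{HST} prove percolation on weighted graphs whose isoperimetric profile $\psi$ has $\sum_k1/\psi(2^k)$ small, but this just excludes the logarithmic profiles that occur here. We use the same procedure as they do, a version of Karger's random contraction \cite{Kar} in which small groups of vertices are contracted first. They attribute this version to the recent solution of the Benjamini--Schramm question on $p_c<1$. We analyse it through a one-step inequality and hold the longest edges in reserve. The corresponding homogeneous problem for Ising chains goes back to \cite{Dys,FS}; see also the recent preprint \cite{WLCY}. We claim no priority for the homogeneous statement, which serves here as a tool.

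Part (b) is a second moment argument for uncovered points, in the tradition of \cite{She}. Related cut-point arguments appear in \cite{GLM,GL}.

\subsubsection*{Organisation of the paper.}
Section~\ref{sec:setup} fixes notation and deduces both theorems from two propositions. The first, on the existence of an infinite cluster, is proved in Section~\ref{sec:exist}. The second, on its absence, is proved in Section~\ref{sec:absent}, which can be read independently.

\section{General set up and proof of Theorems~\ref{thm:main} and~\ref{thm:bounded}}\label{sec:setup}

\subsection{Construction and basic properties}

Let $\X=\R\times(0,1)$. For a connection function $\varphi'$, let $\G(\varphi',\beta)$ be the graph on a Poisson process of intensity $\beta$ on $\X$ in which $(x,s)$ and $(y,t)$ are joined independently with probability $\varphi'(s,t,|x-y|)$. Dividing all positions by $\beta$ turns $\G_\beta$ into $\G(\varphi,\beta)$, and we work with the latter.

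All our connection functions are integrable, so all degrees are almost surely finite. By ergodicity, an infinite cluster exists with probability zero or one. It exists as soon as a \emph{root}, added at the origin with a uniform mark, has an infinite cluster with positive probability.

An event is \emph{decreasing} if it is preserved when vertices or edges are deleted. Decreasing events are positively correlated. To see this, apply Harris' inequality to the edges given the vertices, and then its Poisson version \cite[Theorem~20.4]{LP} to the vertices. We call this the FKG-inequality. If $N$ counts the vertices and edges lying in prescribed measurable sets and $\E N<\infty$, then
\begin{equation}\label{eq:void}
\P\{N=0\}\ge e^{-\E N}.
\end{equation}
Indeed, split $N$ according to position into finitely many counts $N_i$. The FKG-inequality gives $\P\{N=0\}\ge\prod_i(1-\E N_i)$, and we let $\max_i\E N_i\to0$.

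In \emph{bond percolation with weights} $(w_e)$, each edge $e$ is open independently with probability $1-e^{-w_e}$.

\subsection{Two propositions}

\begin{proposition}[Existence of a supercritical phase]\label{prop:exist}
If $\kappa>0$, there is a connection function $\varphi'\le\varphi$ of bounded degree such that $\G(\varphi',\beta)$ has an infinite cluster for all large $\beta$.
\end{proposition}

\begin{proposition}[Absence of infinite clusters]\label{prop:absent}\
\begin{enumerate}[(i)]
\item If \eqref{H} holds and $32(\beta+\beta^2)\kappa<1$, then almost surely all clusters of $\G(\varphi,\beta)$ are finite.
\item If $\kappa=0$ and $\varphi'\le\varphi$ has bounded degree, then for every $\beta$, almost surely all clusters of $\G(\varphi',\beta)$ are finite.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bounded}]
For $\varphi'\le\varphi$, the graph $\G(\varphi',\beta)$ can be realised as a subgraph of $\G(\varphi,\beta)$. So Proposition~\ref{prop:exist} gives Theorem~\ref{thm:main}(a). Part (b) is Proposition~\ref{prop:absent}(i). Theorem~\ref{thm:bounded} combines Propositions~\ref{prop:exist} and~\ref{prop:absent}(ii).
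\end{proof}

\section{Proof of Proposition~\ref{prop:exist}}\label{sec:exist}

\subsection{Selecting the long edges}

\begin{lemma}\label{lem:matching}
There is a connection function $f\le\varphi$ that vanishes for $r<1$ and satisfies, for all $s\in(0,1)$ and all integers $k\ge0$,
\[
\int_1^\infty\!\!\int_0^1f(s,t,r)\d t\d r\le1,
\qquad
m_k(f):=\int_{2^k}^\infty\!\!\int_0^1\!\!\int_0^1f(s,t,r)\d s\d t\d r\ge\tfrac12\tau(2^k).
\]
\end{lemma}

\begin{proof}
Call the first integral the \emph{degree} of $s$. Let $\mathscr F$ be the set of symmetric $f$ on $(0,1)^2\times[1,\infty)$ with $0\le f\le\varphi$ and with almost all degrees at most one. This set is convex, closed in $L^1$ and dominated by an integrable function. It is therefore weakly compact.

Fix $N$. Let $f_N$ maximise the total mass among the elements of $\mathscr F$ supported on $r\ge2^N$. For $k=N-1,\dots,0$, let $f_k$ maximise the total mass among the elements of $\mathscr F$ that are supported on $r\ge2^k$ and agree with $f_{k+1}$ on $r\ge2^{k+1}$. Let $M_k$ be the set of marks whose degree under $f_k$ equals one. Then $|M_k|\le m_k(f_k)$, and up to null sets $M_k\supset M_j$ for $j>k$.

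We claim that $f_k=\varphi$ almost everywhere on $M_k^c\times M_k^c\times[2^k,\infty)$. Because the sets $M_j$ are nested, it suffices to check this on the range of lengths added at step $k$. If it failed there, then for some $\varepsilon>0$ we would have $f_k<\varphi$ on a symmetric set of positive measure in that range, on which $r\le1/\varepsilon$ and both marks have degree at most $1-\varepsilon$. Adding $\varepsilon^2(\varphi-f_k)$ on this set would contradict maximality.

Since $\varphi$ is non-increasing in each mark, replacing $M_k$ by the interval $(0,|M_k|)$ does not increase the integral below. Hence
\[
\tau(2^k)\le|M_k|+\int_{2^k}^\infty\!\!\int_{M_k^c}\!\int_{M_k^c}\varphi\d s\d t\d r\le2m_k(f_k)=2m_k(f_0),\qquad k\le N.
\]
Let $f$ be a weak limit point of $f_0$ as $N\to\infty$. Each $m_k$ is weakly continuous, so $f$ has the required properties after a change on a null set.
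\end{proof}

\subsection{Removing the correlations}

We divide $\X$ into the \emph{cells} $\X_i=[i,i+1)\times(0,1)$, $i\in\Z$.

\begin{lemma}\label{lem:coupling}
Let $m\ge1$ and $p\in(0,1]$. Take a Poisson process of intensity $3m$ on $\X$, add a root in $\X_0$, and join any two vertices $\x,\y$ independently with probability $\psi(\x,\y)$. Assume that $\psi\ge p$ on pairs in the same cell. Let $0\le F\le\psi$ be symmetric and measurable, vanish on pairs in the same cell, and satisfy
\[
\sup_\x\int_\X F(\x,\y)\d\y\le1 .
\]
Then the set of indices of the cells met by the cluster of the root stochastically contains the cluster of $0$ in bond percolation on $\Z$ with weights
\[
J_{ij}=\frac{pm}{16}\int_{\X_i}\int_{\X_j}F(\x,\y)\d\y\d\x .
\]
\end{lemma}

The idea is as follows. While we explore the cluster, the undiscovered vertices in a region get used up, so new edges into that region become less likely. But by the time this matters, a fixed proportion of the vertices in the region already belongs to the cluster. We keep some of them hidden and release them later at exactly the missing rate.

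\begin{proof}
Split the Poisson process into three independent processes of intensity $m$, called \emph{sources}, \emph{targets} and \emph{spares}. We grow a connected subgraph from the root in continuous time $t\ge0$. Each cell that we reach receives an \emph{anchor}, which is a vertex of this subgraph. The anchor of $\X_0$ is the root. At each integer time $n$ we select the earliest anchored cell $\X_i$ that is still unexplored, and we explore it during $[n,n+1)$. If there is no such cell, we stop.

\emph{Edges.} Keep each source in $\X_i$ with probability $p$, join it to the anchor, and let it \emph{arrive} at an independent uniform time in $[n,n+1)$. The arrivals form a Poisson process of intensity $pm$ on $\X_i\times[n,n+1)$, independent of the past. For $\y\in\X$ define the load
\[
L_t(\y)=\frac1m\sum_{\x\text{ arrived by time }t}F(\x,\y),
\]
and call $\y$ \emph{saturated} at time $t$ if $L_{t-}(\y)\ge1$. Every target and every spare $\y$ carries an independent standard exponential variable $E_\y$. We join $\y$ to the source whose arrival first makes its load at least $E_\y$.

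Up to time $t$, the procedure will depend only on those targets and spares with $E_\y\le L_t(\y)$. By lack of memory, a vertex $\y$ that has not yet been joined is therefore joined to a newly arrived source $\x$ with conditional probability $1-e^{-F(\x,\y)/m}\le\psi(\x,\y)$. These edges run between different cells, whereas edges to anchors stay inside a cell. No pair is tested twice, so all edges that we create can be realised as edges of the given graph. Every vertex that we join lies in the cluster of the root.

We now draw \emph{arrows} of two kinds. Each arrow has a time and points at a vertex that has been joined by that time. The first arrow that points into a cell without an anchor makes its endpoint the anchor of that cell.

\emph{Arrows to targets.} Suppose that the source $\x$ arrives at time $t$. Given the past, the unsaturated targets that get joined to $\x$ form a Poisson process on the unsaturated set with intensity
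\[
m\,e^{-L_{t-}(\y)}\big(1-e^{-F(\x,\y)/m}\big)\in\Big[\frac{F(\x,\y)}{2e},\,F(\x,\y)\Big].
\]
Its total mass is at most one. So the probability that it consists of a single point, lying in $\mathrm d\y$, is at least $F(\x,\y)\d\y/(2e^2)\ge F(\x,\y)\d\y/16$. Using auxiliary randomness, we draw at most one arrow at time $t$, in such a way that it points into $\mathrm d\y$ with conditional probability exactly
\[
\tfrac1{16}F(\x,\y)\1\{L_{t-}(\y)<1\}\d\y .
\]

\emph{Arrows to spares.} Give each spare $\y$, independently, a uniform time stamp in $[0,1)$ and at most one label. The label is $j\in\Z$ with probability
\[
\frac p{16(1-e^{-1})}\int_{\X_j}F(\x,\y)\d\x .
\]
These probabilities sum to less than one. Let $\Xi_j$ consist of the spares with label $j$ and $E_\y\le1$, together with their time stamps. The $\Xi_j$ are independent Poisson processes on $\X\times[0,1)$ with intensities
\[
\lambda_j(\y)=\frac{pm}{16}\int_{\X_j}F(\x,\y)\d\x .
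\]
While $\X_i$ is being explored, a point $\y$ of $\Xi_i$ with stamp $t-n$ receives an arrow at time $t$ if it is saturated at that time. In that case $E_\y\le1\le L_{t-}(\y)$, so $\y$ has already been joined.

\emph{The law of the arrows.} Consider the filtration generated by the arrived sources, the joined targets and the arrows. Spares enter it only through the arrows. Hence, at any time $t\in[n,n+1)$, the part of $\Xi_i$ with stamps later than $t-n$ is independent of the past. During $[n,n+1)$, the arrows to targets and the arrows to spares therefore have the compensators
\[
\lambda_i(\y)\1\{L_{t-}(\y)<1\}\d\y\d t
\qquad\text{and}\qquad
\lambda_i(\y)\1\{L_{t-}(\y)\ge1\}\d\y\d t ,
\]
respectively. Almost surely no two arrows have the same time. The sum of the compensators is $\lambda_i(\y)\d\y\d t$, which is finite and is deterministic once $i$ is known.

A marked point process with a deterministic compensator that is continuous in time is a Poisson process, independent of the initial $\sigma$-field \cite[Theorem~II.4.8]{JS}. Thus, given the history up to time $n$, the cells $\X_j$ receive an arrow during $[n,n+1)$ independently with probabilities $1-e^{-J_{ij}}$. This is the breadth-first exploration of the cluster of $0$ in bond percolation with weights $(J_{ij})$. So the anchored cells have the law of that cluster.
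\end{proof}

\subsection{Renormalisation by random contraction}

For a summable $J\colon\N\to[0,\infty)$ and real $n\ge1$, put
\[
T(r)=\sum_{r'\ge r}J(r'),\qquad\Phi(n)=\sum_{r\ge1}(r\wedge n)J(r).
\]
Throughout this subsection, $n_k=2^{k/2}$.

\begin{lemma}\label{lem:lattice}
There is an absolute constant $A$ with the following property. Suppose that
\begin{equation}\label{eq:hyp}
J(1)\ge3A\qquad\text{and}\qquad\Phi(n_k)\ge8A(k+1)\quad\text{for all }k\ge0 .
\end{equation}
Then, in bond percolation on $\Z$ with weights $J(|x-y|)$, the cluster of $0$ is infinite with probability at least $1/2$.
\end{lemma}

The proof removes vertices one at a time. Let $G$ be a multigraph with finitely many vertices, finite total weight and two distinguished vertices $o$ and $\partial$. Let $Q(G)$ be the probability that $o$ and $\partial$ are not connected, with $Q(G)=0$ if they coincide. Loops are ignored. Lowering weights can only increase $Q$.

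\begin{lemma}\label{lem:step}
Let $v\ne\partial$ be a vertex of $G$ and let $D\ge3$. Suppose that the edges at $v$ are divided into \emph{active} edges, of total weight at least $D$, and \emph{reserve} edges, of total weight at most $D/4$. Choose an active edge at $v$ with probability proportional to its weight. Multiply the weights of the active edges at $v$ by $1-3/D$ and those of the reserve edges at $v$ by $1-e^{-D/4}$. Then contract the chosen edge, and call the result $G'$. We have
\[
Q(G)\le\E\,Q(G')+\1\{v=o\}\,e^{-3D/4}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume that the active weight equals $D$. We condition on the states of all edges not incident to $v$.

First let $v\ne o$. If $o$ and $\partial$ are connected without $v$, there is nothing to prove. Otherwise let $K_1$ and $K_2$ be their clusters in the graph without $v$. Let $\alpha_iD$ be the active weight and $r_i$ the reserve weight between $v$ and $K_i$, and put $q_i=e^{-\alpha_iD-r_i}$. In $G$, the conditional probability that $o$ and $\partial$ are connected is $(1-q_1)(1-q_2)$.

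In $G'$ they are connected exactly on $A_1\cap A_2$, where $A_i$ is the event that the chosen edge leads to $K_i$ or that some reweighted edge from $v$ to $K_i$ is open. Including the choice of the edge in the probability, we have
\[
q_i':=\P(A_i^c)=(1-\alpha_i)\,q_i\exp\big(3\alpha_i+e^{-D/4}r_i\big).
\]
Since $1-\alpha_1-\alpha_2\le(1-\alpha_1)(1-\alpha_2)$, we have $\P(A_1^c\cap A_2^c)\le q_1'q_2'$, and hence $\P(A_1\cap A_2)\le(1-q_1')(1-q_2')$. It remains to show that
\begin{equation}\label{eq:goal}
(1-q_1')(1-q_2')\le(1-q_1)(1-q_2).
\end{equation}
We have $(1-\alpha)e^{3\alpha}\ge1$ on $[0,3/4]$, so $q_i'\ge q_i$ whenever $\alpha_i\le3/4$. This proves \eqref{eq:goal} unless one $\alpha_i$ exceeds $3/4$.

Suppose by symmetry that $\alpha_1>3/4$. Then $q_1\le e^{-3D/4}$ and $\alpha_2\le1/4$, and $x:=\alpha_2D+r_2\le D/2$. We use $1-\alpha_2\ge e^{-4\alpha_2/3}$, then $De^{-D/4}\le5/3$, and then $e^x-1\le xe^{D/2}$ to get
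\[
\frac{q_2'}{q_2}\ge\exp\Big(\frac53\alpha_2+e^{-D/4}r_2\Big)\ge1+e^{-D/4}x\ge1+q_1(e^x-1).
\]
As $q_2=e^{-x}$, this says that $1-q_2'\le(1-q_1)(1-q_2)$, which gives \eqref{eq:goal}.

Now let $v=o$, and define $K_2,\alpha_2,q_2,q_2'$ as before. The conditional probabilities of disconnection in $G$ and $G'$ are $q_2$ and $q_2'$. Either $\alpha_2\le3/4$ and $q_2\le q_2'$, or $q_2\le e^{-3D/4}$.
\end{proof}

We apply this lemma in levels $k=0,1,\dots$, where level $k$ treats groups of about $2^k$ sites. A length $r$ is \emph{active at level $k$} if $T(r)>2^{-k}$, and \emph{in reserve} otherwise. The weights $J_k$ that are left at the start of level $k$ are defined by $J_0=J$ and
\begin{gather*}
E_k=\sum_{r\ge1}(r\wedge n_k)J_k(r),\qquad D_k=\min\{E_k,\,3A2^{k/4}\},\\
J_{k+1}(r)=J_k(r)\cdot
\begin{cases}
1-6/D_k&\text{if $r$ is active at level $k$,}\\
1-2e^{-D_k/4}&\text{otherwise.}
\end{cases}
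\end{gather*}
The next lemma shows that these losses are affordable. The point is that a relative loss of $6/E_k$ is only a bounded absolute loss, and that an edge loses little before it contributes fully to $E_k$.

\begin{lemma}\label{lem:flow}
If $A$ is large enough and \eqref{eq:hyp} holds, then for all $k\ge0$,
\[
E_k\ge\Phi(n_k)/8,\qquad D_k\ge A(k+1),\qquad J_k(1)\,n_k\ge D_k .
\]
\end{lemma}

\begin{proof}
The first bound implies the second, by \eqref{eq:hyp} and $3\cdot2^{k/4}\ge k+1$. If the second holds at all earlier levels, then every factor in the recursion is at least $1-6/A\ge2^{-1/4}$. This gives $J_k(1)n_k\ge3A2^{k/4}$, and so the third bound. We prove the first bound by induction. It holds for $k=0$; assume that it holds up to $k$.

We claim that
\begin{equation}\label{eq:fresh}
J_{i+1}(r)\ge J(r)/2\qquad\text{for all }i\le k\text{ and }r\ge n_i .
\end{equation}
We may assume that $T(r)>0$. We add up the relative losses of the length $r$ over the levels $j\le i$, which are of three types.
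\begin{itemize}
\item If $T(r)\le2^{-j}$, then $r$ is in reserve. These levels contribute at most $\sum_j2e^{-A(j+1)/4}$.
\item If $2^{-j}<T(r)\le2^{-j/4}$, then $x<j\le4x$, where $x=\log_2(1/T(r))$. These levels contribute at most $\sum_{x<j\le4x}6/(A(j+1))\le18/A$.
\item If $T(r)>2^{-j/4}$, then $r\ge n_j$ gives $\Phi(n_j)\ge n_jT(r)\ge2^{j/4}$. So $D_j\ge\max\{A,2^{j/4}/8\}\ge2^{j/8}\sqrt{A/8}$, and these levels contribute $O(A^{-1/2})$.
\end{itemize}
For large $A$ the total is at most $1/2$, which proves \eqref{eq:fresh}.

At level $i\le k$ every length keeps at least the fraction $1-6/D_i$ of its weight. Also $6E_i/D_i\le6+\varepsilon_iE_i$, where $\varepsilon_i=2^{1-i/4}/A$. The difference $r\wedge n_{i+1}-r\wedge n_i$ vanishes unless $r>n_i$. So \eqref{eq:fresh} gives
\[
E_{i+1}\ge(1-\varepsilon_i)E_i-6+\tfrac12\big(\Phi(n_{i+1})-\Phi(n_i)\big).
\]
We have $E_0=\Phi(n_0)$, and $\prod_i(1-\varepsilon_i)\ge1/2$ for large $A$. Iterating and using \eqref{eq:hyp}, we obtain
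\[
E_{k+1}\ge\tfrac14\Phi(n_{k+1})-6(k+1)\ge\tfrac18\Phi(n_{k+1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
We first show that for every finite $S\subset\Z$ with $|S|\ge2^k$,
\begin{equation}\label{eq:iso}
\sum_{x\in S,\ y\notin S}J_k(|x-y|)\ge2D_k .
\end{equation}
If $S$ consists of at least $n_k$ maximal intervals, then the edges of length one contribute at least $2n_kJ_k(1)\ge2D_k$. Otherwise $S$ contains an interval of at least $n_k$ sites. For each $r$ it then meets at least $r\wedge n_k$ residue classes modulo $r$. The smallest and the largest point of $S$ in such a class each give a boundary edge of length $r$. The sum is therefore at least $2E_k\ge2D_k$.

Now fix a finite interval $\Lambda\ni0$ and identify all sites outside $\Lambda$ to a single vertex $\partial$. We contract edges successively. Each vertex other than $\partial$ is then a subset of $\Lambda$, which we call a \emph{group}, and $o$ is the vertex containing $0$. At the start of level $k$ we require that every group has at least $2^k$ sites, and that every remaining edge of original length $r$ has weight $J_k(r)$. This holds for $k=0$.

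During level $k$, as long as there is a group with fewer than $2^{k+1}$ sites, we apply Lemma~\ref{lem:step} to it with $D=D_k$ and with the active lengths of level $k$. The group merges either with $\partial$ or with another group of at least $2^k$ sites. Hence each site belongs to at most one group that is treated during this level. In particular, each edge is reweighted at most twice.

We check the hypotheses of Lemma~\ref{lem:step}. The reserve lengths have total weight $\sum_{r\colon T(r)\le2^{-k}}J(r)\le2^{-k}$. So the reserve weight at the group is at most $2\cdot2^{k+1}\cdot2^{-k}=4\le D_k/4$. Each of its edges has been reweighted at most once so far in this level. By \eqref{eq:iso}, its active weight is therefore at least $(1-3/D_k)(2D_k-4)\ge D_k$.

At the end of the level, all groups have at least $2^{k+1}$ sites, and every remaining edge of length $r$ has weight at least $J_{k+1}(r)$. We lower the weights to these values and start the next level.

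After finitely many levels $0$ has merged with $\partial$, and then $Q=0$. The group of $0$ is treated at most once in each level. Hence, for large $A$,
\[
\P\{0\text{ is not connected to }\Z\setminus\Lambda\}\le\sum_{k\ge0}e^{-3D_k/4}\le\sum_{k\ge0}e^{-3A(k+1)/4}\le\frac12 .
\]
Letting $\Lambda\uparrow\Z$ finishes the proof.
\end{proof}

\subsection{Completing the proof of Proposition~\ref{prop:exist}}

Choose $c\in(0,1]$ so small that $p:=\rho\big(2c\,g(\frac12,\frac12)\big)>0$. Let $f$ be the function from Lemma~\ref{lem:matching}, and set
\[
\psi(s,t,r)=\max\{f(s,t,r),\ p\1\{r\le2\}\}.
\]
By monotonicity, $\psi(s,t,r)\le\varphi(s/2,t/2,cr)$. Define $\varphi'(s,t,r)=\psi(2s,2t,r/c)$ for $s,t<1/2$, and $\varphi'=0$ otherwise. Then $\varphi'\le\varphi$, and $\varphi'$ has bounded degree. After rescaling positions and marks, the part of $\G(\varphi',\beta)$ with marks below $1/2$ is $\G(\psi,3m)$ with $m=c\beta/6$.

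For $m\ge1$ we apply Lemma~\ref{lem:coupling} with
\[
F\big((x,s),(y,t)\big)=\tfrac14f(s,t,|x-y|)+\tfrac p4\1\big\{|\lfloor x\rfloor-\lfloor y\rfloor|=1\big\}.
\]
This function is at most $\psi$ and vanishes on pairs in the same cell. Its integral in one variable is at most $\frac12+\frac p2\le1$. The resulting weights are $J_{ij}=m\bar J(|i-j|)$, where $\bar J$ is summable, does not depend on $m$, and has $\bar J(1)\ge p^2/64$.

For $r\in\N$, choose $k$ with $r\le2^k<2r$. By Lemma~\ref{lem:matching},
\[
\sum_{r'\ge r}\bar J(r')\ge\frac p{64}\,m_k(f)\ge\frac p{128}\,\tau(2r).
\]
Summing over $r\le n$ for $n\in\N$ gives
\[
\sum_{r\ge1}(r\wedge n)\bar J(r)\ge\frac p{256}\int_2^{2n}\tau(x)\d x .
\]
The left side is positive and non-decreasing in $n$. Since $\kappa>0$, it is at least $c'(1+\log n)$ for some $c'>0$ and all real $n\ge1$. Thus $J=m\bar J$ satisfies \eqref{eq:hyp} for all large $m$. By Lemmas~\ref{lem:coupling} and~\ref{lem:lattice}, the cluster of the root is then infinite with probability at least $1/2$. \qed

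\section{Proof of Proposition~\ref{prop:absent}}\label{sec:absent}

We prove (i) and then indicate the changes for (ii). The aim is to find, with probability bounded away from zero, arbitrarily large intervals that no edge leaves.

For $k\ge0$ put $\sigma_k=2^k\tau(2^k)$, and let $u_k$ be a minimiser in the definition of $\tau(2^k)$. Let $b=4(\beta+\beta^2)$ and $\varepsilon=(\log2)/(4b)$. Since $\sum_{j=0}^k\sigma_j\le2\int_0^{2^k}\tau$ and $8b\kappa<1$, we have
\[
\liminf_{k\to\infty}\frac1k\sum_{j=0}^k\sigma_j\le2\kappa\log2<\varepsilon .
\]
The sequence $\varepsilon k-\sum_{j=0}^k\sigma_j$, $k\ge-1$, is therefore unbounded above. It attains its running maximum at infinitely many $K$, and for these
\begin{equation}\label{eq:record}
\sum_{j=k+1}^K\sigma_j\le\varepsilon(K-k)\qquad\text{for all }-1\le k\le K .
\end{equation}
Fix a large such $K$ and let $n=2^K$.

\begin{lemma}\label{lem:cut}
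With probability at least $1/13$, there is an integer $z\in[n,2n)$ such that no edge of length less than $2n$ passes over $z$.
\end{lemma}

\begin{proof}
For $k\ge0$, a \emph{$k$-obstacle at $z$} is either
\begin{itemize}
\item a vertex within distance $2^{k+1}$ of $z$ with mark at most $u_k$, or
\item an edge that passes over $z$, has length in $[2^k,2^{k+1})$, and has both marks above $u_k$.
\end{itemize}
A \emph{$(-1)$-obstacle} is a vertex within distance one of $z$. Let $W_z$ be the event that there is no $k$-obstacle at $z$ for $-1\le k\le K$. On $W_z$, no edge of length less than $2n$ passes over $z$. For $k\ge0$, the mean number of $k$-obstacles at $z$ is at most
\[
\beta2^{k+2}u_k+\beta^22^{k+1}\int_{2^k}^\infty\!\!\int_{u_k}^1\!\int_{u_k}^1\varphi\d s\d t\d r\le b\sigma_k .
\]

Let $w_k$ be the probability that there is no obstacle of index at most $k$ at $z$, and write $w=w_K=\P(W_z)$. By the FKG-inequality, \eqref{eq:void} and \eqref{eq:record},
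\[
w\ge w_k\,e^{-b\varepsilon(K-k)}=w_k\,2^{-(K-k)/4}.
\]
Since $w_{-1}=e^{-2\beta}$, it follows that $nw\to\infty$ as $K\to\infty$.

Obstacles of index at most $k$ at $z$ depend only on the subgraph induced on $[z-2^{k+1},z+2^{k+1}]$. For $d=|z-z'|\in[3,n]$, choose $k\ge-1$ with $2^{k+2}<d\le2^{k+3}$. By independence,
\[
\P(W_z\cap W_{z'})\le w_k^2\le w^2(8n/d)^{1/2}.
\]
The number $N$ of integers $z\in[n,2n)$ for which $W_z$ occurs therefore satisfies $\E N=nw$ and
\[
\E N^2\le5nw+2nw^2\sum_{d=3}^n(8n/d)^{1/2}\le5nw+12(nw)^2 .
\]
Hence $\P\{N>0\}\ge(\E N)^2/\E N^2\ge1/13$ for large $K$.
\end{proof}

The next lemma is the only place where \eqref{H} is used.

\begin{lemma}\label{lem:long}
With probability at least some $c_0>0$ that does not depend on $K$, no edge of length at least $2n$ has an endpoint in $I=[-2n,2n]$.
\end{lemma}

\begin{proof}
Put $v=\varepsilon/n$ and $u=2v$, so that $u<1$ for large $K$. By \eqref{eq:record} with $k=K-1$ we have $\tau(n)\le v$. Hence $u_K\le v$ and
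\begin{equation}\label{eq:tail}
\int_n^\infty\!\!\int_v^1\!\!\int_v^1\varphi(s,t,r)\d s\d t\d r\le v .
\end{equation}
Restricting $s$ to $(v,u)$ and using monotonicity, we also get
\begin{equation}\label{eq:slice}
\int_n^\infty\!\!\int_u^1\varphi(u,t,r)\d t\d r\le1 .
\end{equation}
For $s\le u$ let $h(s)=C(u/s)^\zeta$. Then $H:=n\int_0^uh(s)\d s=2C\varepsilon/(1-\zeta)$ does not depend on $K$. If an edge of length at least $2n$ has an endpoint in $I$, then one of the following objects is present.
\begin{enumerate}[(1)]
\item A vertex $(y,s)$ with $s\le u$ and $|y|\le2n+nh(s)$.
\item An edge of length at least $2n$ with an endpoint in $I$ and both marks above $u$.
\item An edge between $(x,t)$ and $(y,s)$ with $x\in I$, $s\le u<t$ and $|x-y|\ge nh(s)$.
\end{enumerate}
The mean number of objects of type (1) is $2\beta(4\varepsilon+H)$. For type (2) it is at most $8\beta^2\varepsilon$, by \eqref{eq:tail}. For type (3), condition \eqref{H} gives $\varphi(s,t,r)\le\varphi(u,t,r/h(s))$. After substituting for $r/h(s)$ and using \eqref{eq:slice}, the mean number is at most
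\[
8n\beta^2\int_0^uh(s)\d s\int_n^\infty\!\!\int_u^1\varphi(u,t,r)\d t\d r\le8\beta^2H .
\]
None of these bounds depends on $K$, so \eqref{eq:void} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:absent}]
(i) The event in Lemma~\ref{lem:cut}, its mirror image and the event in Lemma~\ref{lem:long} are all decreasing. By the FKG-inequality they occur together with probability at least $c_0/169$. In that case there is an interval $[z',z]$ with $[-n,n]\subset[z',z]\subset I$ that no edge leaves. With probability at least $c_0/169$ this happens for infinitely many $K$. Every bounded interval contains finitely many vertices, so all clusters are then finite. By ergodicity, this has probability one.

(ii) Let $\Delta=\sup_s\int_0^\infty\int_0^1\varphi'(s,t,r)\d t\d r$. Separating the marks below and above a minimiser in \eqref{eq:tau} gives
\[
\int_x^\infty\!\!\int_0^1\!\!\int_0^1\varphi'\d s\d t\d r\le(2\Delta+1)\,\tau(x).
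\]
For $k\ge0$, we now let the $k$-obstacles at $z$ be all edges over $z$ with length in $[2^k,2^{k+1})$. Their mean number is at most $b\sigma_k$ with $b=2\beta^2(2\Delta+1)$. Since $\kappa=0$, there are infinitely many $K$ satisfying \eqref{eq:record} for this $b$, and the proof of Lemma~\ref{lem:cut} is unchanged. The mean number of edges of length at least $2n$ with an endpoint in $I$ is at most $8n\beta^2(2\Delta+1)\tau(n)\le4b\varepsilon$. So the conclusion of Lemma~\ref{lem:long} follows directly from \eqref{eq:void}, and we finish as in (i).
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{AN} M.~Aizenman and C.~M.~Newman. Discontinuity of the percolation density in one dimensional $1/|x-y|^2$ percolation models. \emph{Comm.\ Math.\ Phys.} 107 (1986), 611--647.

\bibitem{BFM} M.~Bode, N.~Fountoulakis and T.~M\"uller. On the largest component of a hyperbolic model of complex networks. \emph{Electron.\ J.\ Combin.} 22 (2015), P3.24.

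\bibitem{DGT} H.~Duminil-Copin, C.~Garban and V.~Tassion. Long-range models in 1D revisited. \emph{Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} 60 (2024). arXiv:2011.04642.

\bibitem{Dys} F.~J.~Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm.\ Math.\ Phys.} 12 (1969), 91--107.

\bibitem{FS} J.~Fr\"ohlich and T.~Spencer. The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Comm.\ Math.\ Phys.} 84 (1982), 87--101.

\bibitem{GHMM} P.~Gracar, M.~Heydenreich, C.~M\"onch and P.~M\"orters. Recurrence versus transience for weight-dependent random connection models. \emph{Electron.\ J.\ Probab.} 27 (2022). arXiv:1911.04350.

\bibitem{GL} P.~Gracar and B.~Lees. Rainbow percolation. arXiv:2608.12954 (2026).

\bibitem{GLM} P.~Gracar, L.~L\"uchtrath and C.~M\"onch. Finiteness of the percolation threshold for inhomogeneous long-range models in one dimension. arXiv:2203.11966 (2022), version of August 2025.

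\bibitem{GS} G.~R.~Grimmett and A.~M.~Stacey. Critical probabilities for site and bond percolation models. \emph{Ann.\ Probab.} 26 (1998), 1788--1812.

\bibitem{HST} I.~Hartarsky, F.~Severo and A.~Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768 (2026).

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{Kar} D.~R.~Karger. Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm. In \emph{Proc.\ 4th ACM--SIAM Symposium on Discrete Algorithms} (1993), 21--30.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{NS} C.~M.~Newman and L.~S.~Schulman. One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. \emph{Comm.\ Math.\ Phys.} 104 (1986), 547--571.

\bibitem{Sch} L.~S.~Schulman. Long range percolation in one dimension. \emph{J.\ Phys.\ A} 16 (1983), L639--L641.

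\bibitem{She} L.~A.~Shepp. Covering the line with random intervals. \emph{Z.\ Wahrscheinlichkeitstheorie verw.\ Gebiete} 23 (1972), 163--170.

\bibitem{WLCY} Q.~Wang, Z.~Li, K.~Chen and Z.~Yao. Onset of ferromagnetic order in Ising chains. arXiv:2611.41391 (2026).

\end{thebibliography}

\end{document}
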